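\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathcal G}
\newcommand{\ep}{\varepsilon}

\title{Exact budgets for root finding by degree centrality\\ in growing random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study networks in which each new vertex sends $m\ge1$ edges to older vertices, chosen with probability proportional to a function $f$ of the degree. Let $K(\ep)$ be the number of highest degree vertices needed to capture the root of a large network with probability $1-\ep$. In the persistent regime $\sum_k f(k)^{-2}<\infty$, Banerjee and Huang bounded $K(\ep)$ between two powers of $1/\ep$, which differ for general $f$ when $m>1$. We show that, for every $m$ and every $f$ in this regime, the exponent is $\lambda/f_*$, where $f_*$ is the minimum of $f$ and $\lambda\in(0,\infty]$ is an explicit growth rate. If $\lambda<\infty$ and the minimum is attained $r$ times, then $K(\ep)/(\ep^{-1}\log^{r-1}(1/\ep))^{\lambda/f_*}$ converges. We identify the limit and characterize when it is positive. For affine $f$ it is a product of Gamma functions, and for the Barab\'asi--Albert tree $K(\ep)\sim2/(\pi\ep^2)$. For at most linear $f$ we find the order of $K(\ep)$ even when no Malthusian parameter exists. In the non-persistent regime we obtain an asymptotic equivalent of the budget as the network grows, again for every $m$.
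\end{abstract}

\section{Introduction}

Suppose that a network has grown for a long time and that we see only its final, unlabeled state. The simplest way to look for its first vertex is to sort the vertices by degree and keep the top of the list. This needs neither a tree structure nor any connectivity information beyond the degrees. In this article we determine how long the list has to be.

\subsection{Model definition}
Fix $m\ge1$ and an attachment function $f:\{m,m+1,\dots\}\to(0,\infty)$. The graph $\GG_1$ consists of the root $v_0$ and a vertex $v_1$, joined by $m$ edges. For $n\ge2$, the graph $\GG_n$ arises from $\GG_{n-1}$ by adding a vertex $v_n$ with $m$ edges. These are placed one after another, and each goes to $v_i$, $i<n$, with probability proportional to $f$ evaluated at the current degree of $v_i$.

\subsection{Degree centrality, persistence and known bounds}
Bubeck, Devroye and Lugosi \cite{BDL} found confidence sets for the root whose size does not grow with the network, in uniform and preferential attachment trees. General attachment trees were treated through Jordan centrality in \cite{BB22}. For degree centrality the relevant dichotomy is between the \emph{persistent regime} $\sum_kf(k)^{-2}<\infty$ and the \emph{non-persistent regime}, where this sum diverges. Under growth conditions on $f$, the vertex of maximal degree eventually stops changing in the first regime and not in the second \cite{DM,BB21,I24}. Some growth condition is needed \cite{I26}.

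The closest work to ours is that of Banerjee and Huang \cite{BH}, who bounded the budget $K(\ep)$ of Definition~\ref{def:budget}. For $f(k)=k+\beta$ with $\beta\ge0$, they located it at $\ep^{-(2m+\beta)/(m(m+\beta))}$ up to a factor $\exp(O(\sqrt{\log(1/\ep)}))$. Now let $f$ be in the persistent regime, with $f(k)\le C_fk$ and minimum $f_*$. Under two further hypotheses on the Malthusian rate $\lambda^*$ of the tree model, their bounds are, for each $\delta>0$,
\begin{equation}\label{eq:BH}
\begin{aligned}
c\,\ep^{-\lambda^*/f_*}&\le K(\ep)\le C_\delta\,\ep^{-\lambda^*/f_*-\delta}&&(m=1),\\
c\,\ep^{-f_*/(mf(m))}&\le K(\ep)\le C_\delta\,\ep^{-2C_f/f_*-\delta}&&(m>1).
\end{aligned}
\end{equation}
In the non-persistent regime they considered trees, and took a ball around the vertex of maximal degree as the confidence set.

Algorithms that use more than the degrees can do better. Contat, Curien, Lacroix, Lasalle and Rivoirard \cite{CCLLR} achieve size $\ep^{-1+o(1)}$ in the Barab\'asi--Albert tree. Our subject, as in \cite{BH}, is the degree ranking itself. See \cite{CDL} for the rank of the root in uniform attachment trees, and \cite{PRR} for the limiting degrees of fixed vertices under linear attachment.

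\subsection{Our contribution}
Theorem~\ref{thm:linear} gives $K(\ep)$ up to a factor $1+o(1)$ for affine $f$. Theorem~\ref{thm:general} closes both gaps in \eqref{eq:BH}. It gives the exponent for every $f$ and $m$, the leading constant under a necessary and sufficient condition, and the exact order for every persistent $f$ covered by \cite{BH}. Theorem~\ref{thm:nonpers} gives the budget up to a factor $1+o(1)$ in the non-persistent regime.

As observed in \cite{BH}, the difficulty for $m>1$ is that the continuous time version of the network is not a branching process. We use the fact that its size still solves a renewal equation, up to a martingale and a rounding error smaller than one.

\medskip\noindent\textbf{Notation.}
Positive constants $c,C$ may depend on $f$ and $m$ and may vary between occurrences. We write $x\asymp y$ for $cy\le x\le Cy$. Put $a_j=f(m+j)$ for $j\ge0$, and
\[
\phi_k=\sum_{j<k}\frac1{a_j},\qquad \sigma_k^2=\sum_{j<k}\frac1{a_j^2},\qquad q_k(\theta)=\prod_{j<k}\frac{a_j}{a_j+\theta}.
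\]
When $a_j\to\infty$, as is the case in the persistent regime, let
\[
f_*=\min_ja_j,\qquad J=\{j:a_j=f_*\},\qquad r=|J|.
\]
Given independent mean one exponential variables $E_j$, let $S_k=\sum_{j<k}E_j/a_j$. We call $\xi(t)=\#\{k\ge1:S_k\le t\}$ a \emph{clock} and its jumps \emph{rings}. Let $\mu(t)=\E\xi(t)$.

Functions on $[0,\infty)$ are extended by zero to negative times, and non-decreasing functions are identified with measures. Thus $\mu*h(t)=\int h(t-s)\mu(ds)$. Write $\hat h(\theta)=\int_0^\infty\theta e^{-\theta s}h(s)\,ds$, so that $\hat\mu(\theta)=\sum_{k\ge1}q_k(\theta)$, as in \cite{RTV}. Define
\begin{equation}\label{eq:lambda}
\lambda=\inf\Big\{\theta>0:\sum_{k\ge1}q_k(\theta)\le m\Big\}\in(0,\infty],\qquad U=\sum_{j\ge0}(\mu/m)^{*j}.
\end{equation}
If $\lambda<\infty$, then $\hat\mu(\lambda)\le m$ by monotone convergence, and we abbreviate $\hat h(\lambda)$ to $\hat h$.

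\subsection{Assumptions on attachment functions}
There is no standing assumption on $f$. The following conditions are imposed only where stated.
\begin{itemize}
\item[(L)] $f(k)\le C_fk$ for all $k\ge m$.
\item[(M)] $\lambda<\infty$, $\hat\mu(\lambda)=m$ and $\int te^{-\lambda t}\mu(dt)<\infty$.
\item[(M$^+$)] $m<\hat\mu(\theta)<\infty$ for some $\theta>0$.
\end{itemize}

\begin{remark}
Condition (M$^+$) implies (M), and for $m=1$ it is Assumption (A2) of \cite{BH}. It holds for affine $f$ and whenever $f(k)=o(k)$. Condition (L) gives $\lambda\le2C_f$, but it does not imply (M). For example, if $1/f(k)=1/k+2/(k\log k)$ for $k>m$ and $f(m)$ is small, then $\lambda=1$ and $\hat\mu(1)<m$.
\end{remark}

\section{Main results}

Let $R_n$ be the position of $v_0$ when the vertices of $\GG_n$ are listed by decreasing degree, with ties in uniformly random order. The tie rule is used only in Lemma~\ref{lem:infinite}.

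\begin{definition}\label{def:budget}
For $\ep\in(0,1)$, and with $\min\emptyset=\infty$, define the budgets
\begin{gather*}
K_n(\ep)=\min\{K:\PP(R_n>K)\le\ep\},\qquad K(\ep)=\min\{K:\limsup_n\PP(R_n>K)\le\ep\},\\
\overline K(\ep)=\min\{K:\PP(\sup_nR_n>K)\le\ep\}.
\end{gather*}
\end{definition}
The budget of \cite{BH} is $K(\ep)$. The larger budget $\overline K(\ep)$ keeps the root in the confidence set at all times simultaneously.

\subsection{The persistent regime}

\begin{theorem}[Linear attachment]\label{thm:linear}
Let $f(k)=k+\beta$ with $\beta>-m$, and put $a=m+\beta$. Then $\lambda=2+\beta/m$ and, as $\ep\downarrow0$,
\[
K(\ep)\sim\frac{\Gamma(a+\lambda)}{\Gamma(a)}\left(\frac1{\ep\,\Gamma(a+1)}\prod_{s=0}^{m-1}\frac{\Gamma\big(\frac{2a+s}{m+a}\big)}{\Gamma\big(\frac{a+s}{m+a}\big)}\right)^{\lambda/a}.
\]
In particular, $K(\ep)\sim2/(\pi\ep^2)$ when $m=1$ and $\beta=0$.
\end{theorem}

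To state the general result, run the network in continuous time, so that a vertex of degree $k$ receives edges at rate $f(k)$ and every $m$-th edge completes a new vertex. Let $N(t)$ be the number of non-root vertices at time $t$. In the settings below we prove that $e^{-\lambda t}N(t)$ has a limit $W$ in probability. Let $W_*$ be the corresponding limit when the root, and only the root, uses the rates $f-f_*$. Set
\[
\gamma=\frac{f_*}{\lambda},\qquad t_\ep=\frac{\log(1/\ep)+(r-1)\log\log(1/\ep)}{f_*}.
\]

\begin{theorem}[General attachment]\label{thm:general}
Let $m\ge1$.
\begin{itemize}
\item[(i)] For every attachment function $f$,
\[
\lim_{\ep\downarrow0}\frac{\log K(\ep)}{\log(1/\ep)}=\begin{cases}\lambda/f_*&\text{if }\sum_kf(k)^{-2}<\infty,\\ \infty&\text{otherwise.}\end{cases}
\]
\item[(ii)] Suppose $\sum_kf(k)^{-2}<\infty$ and $\lambda<\infty$. Then $R_n$ converges almost surely to a finite limit $R$, and
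\[
\lim_{K\to\infty}\frac{K^\gamma\,\PP(R>K)}{(\gamma\log K)^{r-1}}=A,\qquad
\lim_{\ep\downarrow0}\frac{K(\ep)}{\big(\ep^{-1}\log^{r-1}(1/\ep)\big)^{\lambda/f_*}}=A^{\lambda/f_*},
\]
where
\begin{equation}\label{eq:A}
A=\frac{\E W_*^\gamma}{(r-1)!}\ \lim_{k\to\infty}\ q_k(\lambda)^\gamma\prod_{j<k,\ j\notin J}\frac{a_j}{a_j-f_*}<\infty.
\end{equation}
Moreover, $A>0$ if and only if {\rm(M)} holds.
\item[(iii)] Suppose $\sum_kf(k)^{-2}<\infty$ and that {\rm(L)} or {\rm(M)} holds. Then $K(\ep)\asymp\overline K(\ep)\asymp U(t_\ep)$ as $\ep\downarrow0$.
\end{itemize}
\end{theorem}

\begin{remark}
(a) For trees, the lower bound in \eqref{eq:BH} has the right order precisely when $f$ has a unique minimizer. Otherwise a power of $\log(1/\ep)$ is missing.

(b) Whether the lower bound for $m>1$ in \eqref{eq:BH} can be tight was left open in \cite{BH}. It never is. Indeed $m\ge\hat\mu(\lambda)>f_*/\lambda$, so $\lambda/f_*>1/m\ge f_*/(mf(m))$.

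(c) When (M) fails, we obtain the exponent for all $f$ and the order under (L), but we do not obtain a leading constant.
\end{remark}

\subsection{The non-persistent regime}
In this regime we fix the error tolerance and let the network grow.

\begin{theorem}\label{thm:nonpers}
Let $m\ge1$. Suppose $f(k)\to\infty$, $\sum_kf(k)^{-2}=\infty$ and {\rm(M$^+$)} holds. Fix $\ep\in(0,1)$, let $z$ be the $(1-\ep)$-quantile of the standard normal law, and put
\[
k_n=\min\{k:\phi_k+z\sigma_k\ge\lambda^{-1}\log n\}.
\]
Then $\E|\log W|<\infty$ and, as $n\to\infty$,
\[
K_n(\ep)\sim e^{\E\log W}\,n\,q_{k_n}(\lambda).
\]
In particular, $\log K_n(\ep)\sim\lambda^2\sigma_{k_n}^2/2$.
\end{theorem}

\begin{remark}
(a) The corresponding result of \cite{BH} requires $m=1$, $f(k)=O(\sqrt k)$ and two regularity conditions. It bounds the size of its confidence set by a number $b_n$ with $\log b_n\asymp\sigma_{k_n}^2\log(\log n/\sigma_{k_n}^2)$. Since $\sigma_{k_n}^2=o(\log n)$, the degrees alone give a set of size $b_n^{o(1)}$.

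(b) For $f(k)=\sqrt k$, expanding $\log q_k(\lambda)$ gives
\[
K_n(\ep)\sim C_m(\log n)^{\lambda^2}\exp\big(\lambda z\sqrt{2\log\log n}\big),
\]
with $C_m$ independent of $\ep$.
\end{remark}

\subsection{Outline of proof techniques}
\begin{enumerate}
\item Section~\ref{sec:embed} uses the embedding of \cite{BH}, which extends that of Athreya and Karlin \cite{AK}. We treat the clock of the root as an external input and derive moment bounds and limits from a renewal equation. Revealing whole clocks in order of birth to produce a martingale is an idea of Nerman \cite{Ne}.
\item Section~\ref{sec:degrees} expresses the rank of the root through the martingales $S_k-\phi_k$. Closely related martingales track degrees in \cite{DM,BB21}.
\item Section~\ref{sec:lower} proves lower bounds that need no growth condition.
\item Sections~\ref{sec:general} and~\ref{sec:linear} condition on the time that the root spends at the minimizers of $f$. Such a delay also underlies the lower bound for trees in \cite{BH}. The computation resembles Breiman's lemma on tails of products \cite{Br}, except that here the delay also changes the rest of the network.
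\item Section~\ref{sec:nonpers} combines an exponential rate of convergence for $N(t)$ with the Berry--Esseen theorem.
\end{enumerate}

\section{Continuous time embedding}\label{sec:embed}

Give each $v_i$ an independent clock $\xi_i$. Quantities derived from this clock carry the index $i$, as in $E_{i,j}$ and $S_{i,k}$. An \emph{input} is a non-decreasing right-continuous function $I:[0,\infty)\to\mathbb N_0\cup\{\infty\}$. It determines birth times $\tau_1\le\tau_2\le\cdots$ and a population size by
\begin{equation}\label{eq:tau}
\tau_n=\inf\Big\{t\ge0:I(t)+\sum_{1\le i<n}\xi_i(t-\tau_i)\ge mn\Big\},\qquad N(t)=\#\{n\ge1:\tau_n\le t\}.
\end{equation}
The time $\tau_n$ depends only on $I,\xi_1,\dots,\xi_{n-1}$. By induction the construction is \emph{monotone}: increasing the input or the clocks can only decrease the birth times.

The network corresponds to $I=m+\xi_0$ and $\tau_0=\tau_1=0$. Indeed, by lack of memory, each of the $m$ rings in $(\tau_{n-1},\tau_n]$ belongs to $v_i$, $i<n$, with probability proportional to its current rate. Regarding these rings as the edges of $v_n$, we realize $(\GG_n)$ so that $v_i$ has degree $m+\xi_i(\tau_n-\tau_i)$ in $\GG_n$.

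A superscript $\circ$ will refer to the constant input $I\equiv m$, for which the root never rings. General inputs below are deterministic, and constants do not depend on them. Random inputs are handled by conditioning.

Whenever $N(t)<\infty$, \eqref{eq:tau} gives
\begin{equation}\label{eq:balance}
mN(t)=I(t)-\rho(t)+\sum_{i\ge1}\xi_i(t-\tau_i),\qquad\text{with }\rho(t)\in\{0,\dots,m-1\}.
\end{equation}
For the rest of this section, assume $\lambda<\infty$.

\subsection{Renewal estimates}
The measure $e^{-\lambda t}\mu(dt)/m$ is absolutely continuous with mass at most one, and its renewal measure is $e^{-\lambda t}U(dt)$. Under (M) it is a probability measure with finite mean $b$, and we put $u=1/(\lambda b)$. Otherwise we put $u=0$. The key renewal theorem \cite[Chapter XI]{Fe}, including its defective and infinite mean cases, gives
\begin{equation}\label{eq:KRT}
e^{-\lambda t}\,U*h(t)\to u\hat h\qquad(t\to\infty)
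\end{equation}
for bounded $h$ with locally finitely many discontinuities. In particular, $U(t)\le Ce^{\lambda t}$ and $e^{-\lambda t}U(t)\to u$. Since $U*I(t)=\int U(t-s)I(ds)$, it follows that $U*I(t)\le C\hat Ie^{\lambda t}$, and that \eqref{eq:KRT} also holds for inputs with $\hat I<\infty$.

We also use Stone's decomposition \cite[Section VII.2]{As}. If an absolutely continuous probability law on $(0,\infty)$ has mean $b$ and an exponential moment, then its renewal measure differs from $b^{-1}dt$ by a signed measure whose total variation has an exponential moment. Hence, under (M$^+$), for all small $\delta>0$ and bounded measurable $h$,
\begin{equation}\label{eq:Stone}
|e^{-\lambda t}\,U*h(t)-u\hat h|\le C\|h\|_\infty e^{-\delta t},\qquad t\in\mathbb R.
\end{equation}

Call a function $V$ on $[0,\infty)$ a \emph{scale} if $V(0)=1$ and, for all $s,t\ge0$,
\begin{equation}\label{eq:scale}
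e^{cs}\le\frac{V(t+s)}{V(t)}\le e^{Cs},\qquad V(s)V(t)\le CV(s+t),\qquad U(t)\le CV(t).
\end{equation}
The function $e^{\lambda t}$ is always a scale.

\begin{lemma}\label{lem:scale}
If {\rm(L)} holds and $f(k)\to\infty$, then $U$ is a scale.
\end{lemma}
\begin{proof}
Consider the branching process, started from one individual, in which each individual has a clock and each ring produces a child with probability $1/m$. Its mean size is $U(t)$, and the mean number of rings up to time $t$ is $m(U(t)-1)$. As $f_*\le a_j\le C_f(m+j)$, its mean birth rate $U'$ lies between $f_*U/m$ and $2C_fU$. This gives the first property in \eqref{eq:scale}.

The mean number of individuals that are alive at time $s$ and have not yet rung is at least $e^{-a_0}(U(s)-U(s-1))\ge cU(s)$. Each of them starts a fresh copy of the process. Therefore $U(s+t)\ge cU(s)U(t)$.
\end{proof}

\subsection{Moments and limits of the population size}
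We use the Burkholder--Rosenthal inequality \cite{Bu}: for martingale differences $d_i$ and $p\ge2$,
\begin{equation}\label{eq:BR}
\E\Big|\sum_id_i\Big|^p\le C_p\,\E\Big(\sum_i\E(d_i^2\mid\mathcal F_{i-1})\Big)^{p/2}+C_p\sum_i\E|d_i|^p.
\end{equation}
Here $\mathcal F_i$ will be generated by $\xi_1,\dots,\xi_i$. Given a scale $V$, put $|I|_V=\sup_{t\ge0}U*I(t)/V(t)$. For $V(t)=e^{\lambda t}$ we have $|I|_V\le C\hat I$.

\begin{lemma}\label{lem:moments}
Let $V$ be a scale and $p\in\{2,4,8,\dots\}$. Suppose $\E|\xi|_V^p<\infty$ and $|I|_V<\infty$. Put $\Delta_i=U*(\xi_i-\mu)/m$. Then
\begin{equation}\label{eq:decomp}
N=\frac1mU*(I-\rho)+\mathcal M,\qquad\text{where }\mathcal M(t)=\sum_{i\ge1}\Delta_i(t-\tau_i).
\end{equation}
Moreover, $\E\mathcal M(t)=0$ and $\|N(t)\|_p\le C_p(1+|I|_V)V(t)$.
\end{lemma}
\begin{proof}
By \eqref{eq:tau}, $m(N(t)\wedge n)\le I(t)+\sum_{1\le i<n}\xi_i(t-\tau_i)$. Since $\xi_i$ is independent of $\tau_i$, the bounded function $h_n=\E(N\wedge n)$ satisfies $h_n\le(I+\mu*h_n)/m$. Iterating and letting $n\to\infty$ gives
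\begin{equation}\label{eq:first}
\E N(t)\le U*I(t)/m\le|I|_VV(t).
\end{equation}
Thus $N$ is finite, and \eqref{eq:balance} can be written as
\[
N=\frac1m\Big(I-\rho+\sum_{i\ge1}(\xi_i-\mu)(\cdot-\tau_i)\Big)+\frac\mu m*N.
\]
Solving this renewal equation path by path gives \eqref{eq:decomp}.

For fixed $t$, the terms of $\mathcal M(t)$ are martingale differences, and $\|\Delta_i(s)\|_p\le CV(s)$ for all $s$. Apply \eqref{eq:BR} with $\sum x_i^p\le(\sum x_i^2)^{p/2}$, then \eqref{eq:scale}, then Minkowski's inequality. This gives
\begin{align*}
\|\mathcal M(t)\|_p^2&\le C\Big\|\sum_iV(t-\tau_i)^2\Big\|_{p/2}\le CV(t)^2\Big\|\sum_iV(\tau_i)^{-2}\Big\|_{p/2}\\
&\le CV(t)^2\int_0^\infty\|N(s)\|_{p/2}\,d\big(-V(s)^{-2}\big).
\end{align*}
Now $\int_0^\infty V\,d(-V^{-2})=2$. So the claimed bound for $p/2$ implies $\|\mathcal M(t)\|_p\le C(1+|I|_V)^{1/2}V(t)$, and hence the claimed bound for $p$. The induction starts from \eqref{eq:first}. The martingale is bounded in $L^2$, so $\E\mathcal M(t)=0$.
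\end{proof}

\begin{lemma}\label{lem:limit}
Suppose $\E\hat\xi^2<\infty$ and $\hat I<\infty$. Then $e^{-\lambda t}N(t)$ converges in $L^2$ to a limit $W(I)$, which satisfies
\begin{equation}\label{eq:Wmean}
\E W(I)=\frac um(\hat I-\E\hat\rho),\qquad\Big\|W(I)-\frac um\hat I\Big\|_2\le C(1+\hat I)^{1/2}.
\end{equation}
In particular, $\E W(I)\ge u/m$ if $I(0)\ge m$. If $I\le I'$, $\hat I'<\infty$ and $I=I'$ on $[0,T)$, then
\begin{equation}\label{eq:Wcont}
\E|W(I')-W(I)|\le C(\hat I'-\hat I+e^{-\lambda T}).
\end{equation}
\end{lemma}
\begin{proof}
Use Lemma~\ref{lem:moments} with $V(t)=e^{\lambda t}$. By \eqref{eq:first},
\begin{equation}\label{eq:sumtau}
\E\sum_{i\ge1}e^{-\theta\tau_i}\le C_\theta\hat I\qquad\text{for }\theta>\lambda.
\end{equation}
Put $Y_i=u(\hat\xi_i-\E\hat\xi)/m$. The martingale series $\mathcal M_\infty=\sum_{i\ge1}e^{-\lambda\tau_i}Y_i$ converges in $L^2$, with mean zero and variance at most $C\hat I$. By \eqref{eq:KRT} and dominated convergence, $\eta(t)=\E(e^{-\lambda t}\Delta_1(t)-Y_1)^2$ is bounded on $\mathbb R$ and tends to zero as $t\to\infty$. Orthogonality of the increments gives
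\begin{equation}\label{eq:orth}
\E\big(e^{-\lambda t}\mathcal M(t)-\mathcal M_\infty\big)^2=\E\sum_{i\ge1}e^{-2\lambda\tau_i}\eta(t-\tau_i)\to0.
\end{equation}
Apply \eqref{eq:KRT} to $I$, and path by path to the bounded step function $\rho$. We obtain $L^2$ convergence to
\[
W(I)=\frac um(\hat I-\hat\rho)+\mathcal M_\infty .
\]
Since $0\le\hat\rho\le m-1$, this proves \eqref{eq:Wmean} and the lower bound on the mean.

For \eqref{eq:Wcont}, monotonicity gives $W(I')\ge W(I)$. The two rounding errors agree before time $T$, so their transforms differ by at most $me^{-\lambda T}$. Now subtract the two means.
\end{proof}

Lemmas~\ref{lem:moments} and~\ref{lem:limit} use only that the clocks are i.i.d.\ counting processes with absolutely continuous intensity. They therefore also apply to the truncated clocks $\xi_i\wedge\ell$, $\ell>m$, with $\mu,\lambda,U,u$ redefined accordingly.

Next let $T_i$ be a fixed real function of the clock $\xi_i$, and let $T$ have the same law. Define
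\[
Z_T(x)=\#\{i\ge1:\tau_i+T_i\le x\},\qquad\Lambda_T(x)=\int_{\mathbb R}N(x-s)\,\PP(T\in ds).
\]

\begin{lemma}\label{lem:count}
If $\E\Lambda_T(x)<\infty$ and $p\ge2$, then
\[
\E(Z_T(x)-\Lambda_T(x))^2\le\E\Lambda_T(x),\qquad\|Z_T(x)\|_p\le C_p(1+\|\Lambda_T(x)\|_p).
\]
If the hypotheses of Lemma~\ref{lem:limit} hold and $\E e^{-\lambda T}<\infty$, then $e^{-\lambda x}Z_T(x)\to W(I)\,\E e^{-\lambda T}$ in $L^2$ as $x\to\infty$.
\end{lemma}
\begin{proof}
The probabilities $\pi_i=\PP(\tau_i+T_i\le x\mid\mathcal F_{i-1})$ sum to $\Lambda_T(x)$. The martingale difference $1\{\tau_i+T_i\le x\}-\pi_i$ has conditional second and $p$-th absolute moments at most $\pi_i$. The two bounds follow from orthogonality and \eqref{eq:BR}. For the limit, write
\[
e^{-\lambda x}\Lambda_T(x)=\int e^{-\lambda(x-s)}N(x-s)\,e^{-\lambda s}\,\PP(T\in ds).
\]
This tends to $W(I)\E e^{-\lambda T}$ in $L^2$ by dominated convergence, while $\|Z_T(x)-\Lambda_T(x)\|_2=O(e^{\lambda x/2})$.
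\end{proof}

\subsection{Rate of convergence and the lower tail of the limit}
The next lemma is needed only in the non-persistent regime.

\begin{lemma}\label{lem:rate}
Suppose $f(k)\to\infty$ and {\rm(M$^+$)} holds. Then there is $\delta\in(0,\lambda/2)$ such that $\E\hat\xi(\lambda-\delta)^2<\infty$ and, for the network,
\begin{equation}\label{eq:rate}
\|N(t)-We^{\lambda t}\|_2\le Ce^{(\lambda-\delta)t},\qquad t\in\mathbb R.
\end{equation}
Furthermore, $W\ge W^\circ$ and $\PP(W^\circ\le x)\le Cx^c$ for all $x>0$.
\end{lemma}
\begin{proof}
Take $\theta<\lambda$ with $\hat\mu(\theta)<\infty$, and take $\delta<\min(\lambda-\theta,\lambda/2)$ for which \eqref{eq:Stone} holds. For large $j$ we have $1+2(\lambda-\delta)/a_j\ge(1+\theta/a_j)^2$. Hence
\[
\|\hat\xi(\lambda-\delta)\|_2\le\sum_{k\ge1}q_k\big(2(\lambda-\delta)\big)^{1/2}\le C\hat\mu(\theta)<\infty.
\]
Integrating \eqref{eq:Stone} for $h=1$ against an input gives $|e^{-\lambda t}U*I(t)-u\hat I|\le Ce^{-\delta t}\hat I(\lambda-\delta)$ for all real $t$. With $I=\xi_1$, this shows that $\eta(t)\le Ce^{-2\delta t}$. By \eqref{eq:sumtau}, the expression in \eqref{eq:orth} is then at most $C\hat Ie^{-2\delta t}$. The term involving $\rho$ is controlled by \eqref{eq:Stone} directly. Taking $I=m+\xi_0$ and averaging over $\xi_0$ proves \eqref{eq:rate}.

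Monotonicity gives $W\ge W^\circ$. After time $\tau_n^\circ$, the system with constant input is again of the form \eqref{eq:tau}. Its clocks are $\xi_{n+1},\xi_{n+2},\dots$, and its input $I_n$ counts the later rings of $v_1,\dots,v_n$. Thus $W^\circ=e^{-\lambda\tau_n^\circ}W(I_n)$, where $W(I_n)$ is built from these clocks.

By the strong Markov property, $I_n(1)$ dominates a binomial variable with parameters $n$ and $1-e^{-f_*}$. So $\hat I_n\ge cn$ except with probability $C/n$. Since $u>0$, \eqref{eq:Wmean} and Chebyshev's inequality give $\PP(W(I_n)<1)\le C/n$.

The total ringing rate between $\tau_i^\circ$ and $\tau_{i+1}^\circ$ is at least $if_*$. Therefore
\[
\E e^{f_*\tau_n^\circ/2}\le\prod_{1\le i<n}\Big(1-\frac1{2i}\Big)^{-m}\le Cn^{m/2},
\]
and $\tau_n^\circ\le C\log n$ except with probability $C/n$. Together these estimates give $\PP(W^\circ<n^{-C})\le C/n$ for all $n$, which is the claim.
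\end{proof}

\section{Martingales tracking the rank of the root}\label{sec:degrees}

Throughout this section $\sum_kf(k)^{-2}<\infty$. The martingale $S_k-\phi_k$ is then bounded in $L^2$. Its limit $X$ has mean zero and a density. Let $S'_k$ be the sum $S_k$ with the terms $j\in J$ left out, and put
\[
G=\sum_{j\in J}\frac{E_j}{f_*},\qquad X'=X-G,\qquad B=\sup_{k\ge0}(\phi_k-S_k'),\qquad B'=\sup_{k\ge0}(S'_{k+1}-\phi_k).
\]
The triple $(X',B,B')$ is independent of $G$. We have $B,B'\ge0$, $-B\le X'\le B'$ and
\begin{equation}\label{eq:sandwich}
\phi_k-B\le S_k\le S_{k+1}\le\phi_k+G+B',\qquad k\ge0.
\end{equation}
For fixed real $\theta$, $\log\E e^{\theta(E_j-1)/a_j}=O(a_j^{-2})$ as $j\to\infty$. Doob's inequality therefore gives
\begin{equation}\label{eq:expmom}
\E e^{\theta B}<\infty\ \text{ for all }\theta,\qquad\E e^{\theta B'}<\infty\ \text{ for }\theta<f_{**}:=\min_{j\notin J}a_j.
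\end{equation}
Note that $f_{**}>f_*$. Finally, set $\psi(t)=(f_*t)^{r-1}e^{-f_*t}$. The variable $G$ has density $f_*\psi/(r-1)!$, and for fixed $y$,
\begin{equation}\label{eq:psi}
\psi(t_\ep+y)\sim\ep e^{-f_*y}\qquad(\ep\downarrow0).
\end{equation}

\begin{lemma}\label{lem:rank}
Suppose that $\tau_n\to\infty$ almost surely in the network, and put $R=1+Z_X(X_0)$. Then, almost surely,
\[
\liminf_nR_n\ge R,\qquad\sup_nR_n\le1+Z_{-B}(G_0+B_0'),
\]
and $R_n\to R$ whenever the last upper bound is finite.
\end{lemma}
\begin{proof}
Let $k=\xi_0(\tau_n)$, so that $S_{0,k}\le\tau_n<S_{0,k+1}$ and $k\to\infty$ with $n$. Fix $i\ge1$. Since $X_i$ has a density and is independent of $(\tau_i,X_0)$, we have $\tau_i+X_i\ne X_0$ almost surely.

If $\tau_i+X_i<X_0$, then $\tau_i+S_{i,k+1}<S_{0,k}$ for large $k$, because $1/a_k\to0$. So $v_i$ eventually has strictly larger degree than the root. If $\tau_i+X_i>X_0$, then $\tau_i+S_{i,k}>S_{0,k+1}$ for large $k$, and $v_i$ eventually has strictly smaller degree.

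If the degree of $v_i$ is at least that of the root in some $\GG_n$, then $\tau_i+S_{i,k}<S_{0,k+1}$. By \eqref{eq:sandwich}, this implies $\tau_i-B_i\le G_0+B_0'$. So at most $Z_{-B}(G_0+B_0')$ vertices ever tie with or beat the root. All three claims follow.
\end{proof}

We now condition on $G_0$. Write $E_{0,j}/f_*=G_0D_j$ for $j\in J$. The positive proportions $D_j$ are independent of $G_0$. Let $\mathcal H$ be the $\sigma$-field generated by $(D_j)_{j\in J}$ and $(E_{0,j})_{j\notin J}$. For $g\in(0,\infty]$, let $\xi_0^g$ be the clock of the root with $G_0$ replaced by $g$. A superscript $g$ refers to the $\mathcal H$-measurable input $I^g=m+\xi_0^g$, which decreases in $g$.

\begin{lemma}\label{lem:conditional}
Suppose $\lambda<\infty$. Then $\hat\xi\le me^{\lambda B}$ and $\hat I^g\le m+me^{\lambda B_0}$. For the network, $\tau_n\to\infty$ and $R_n\to R<\infty$ almost surely. Moreover, for every scale $V$ and every $\theta\in(f_*,f_{**})$,
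\begin{equation}\label{eq:conditional}
\PP\big(Z^g_{-B}(g+B_0')\ge V(t)\big)\le Ce^{-\theta(t-g)},\qquad0<g<\infty,\ t\ge0.
\end{equation}
\end{lemma}
\begin{proof}
The first two bounds follow from $S_k\ge\phi_k-B$, which holds whatever the value of $G$, and from $e^{-\lambda\phi_k}\le q_k(\lambda)$.

By Chebyshev's inequality there is $c_0$ with $\PP(S_k\le\phi_k+c_0)\ge1/2$ for all $k$. So, for real $x$,
\[
\sum_{k\ge1}U(x-\phi_k)\le2\sum_{k\ge1}\E U(x+c_0-S_k)=2\,U*\mu(x+c_0)\le2mU(x+c_0).
\]
Taking $x=t+B$ gives $U*\xi(t)\le2mU(t+B+c_0)\le Ce^{CB}V(t)$. Thus $|\xi|_V\le Ce^{CB}$ has all moments. In the same way, $|I^g|_V\le Ce^{CB_0}$ uniformly in $g$.

Lemmas~\ref{lem:moments} and~\ref{lem:count} now show that $N$ is finite and that, for $x\ge0$ and every $p$,
\[
\E\big(Z^g_{-B}(x)^p\mid\mathcal H\big)^{1/p}\le C_pe^{CB_0}\,\E V(x+B)\le C_pe^{CB_0}V(x).
\]
In particular, the upper bound in Lemma~\ref{lem:rank} is finite, so $R_n\to R<\infty$.

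Put $x=g+B_0'$, and choose $p$ with $cp\ge\theta$, where $c$ is the constant in \eqref{eq:scale}. If $x\le t$, Markov's inequality gives
\[
\PP\big(Z^g_{-B}(x)\ge V(t)\mid\mathcal H\big)\le Ce^{CB_0}e^{-\theta(t-x)}.
\]
For $x>t$ this bound is trivial. Finally, $\E e^{CB_0+\theta B_0'}<\infty$ by \eqref{eq:expmom} and H\"older's inequality, which proves \eqref{eq:conditional}.
\end{proof}

\section{Budget lower bounds without growth conditions}\label{sec:lower}

\begin{lemma}\label{lem:lower}
Suppose $\sum_kf(k)^{-2}<\infty$ and $\tau_n\to\infty$ almost surely. Let $h$ be a function with $h(x)\to\infty$ and $\liminf_{x\to\infty}\PP(N^\circ(x)\ge h(x))>0$. Then $K(\ep)\ge c\,h(t_\ep-C)$ for all small $\ep$.
\end{lemma}
\begin{proof}
Let $c_1=\PP(X<0)/2>0$. Consider the event that $N^\circ(x)\ge h(x)$ and that at least $c_1h(x)$ indices $1\le i\le h(x)$ have $X_i<0$. By the law of large numbers, its probability is bounded away from zero for large $x$.

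This event is independent of $\{X_0\ge x\}$, which has probability at least $c\psi(x)$ because $X=G+X'$. On the intersection of the two events, $\tau_i\le\tau_i^\circ$ gives $R>c_1h(x)$. By Lemma~\ref{lem:rank} and Fatou's lemma,
\[
\liminf_n\PP(R_n>c_1h(x))\ge c\psi(x).
\]
By \eqref{eq:psi}, the right side exceeds $\ep$ when $x=t_\ep-C$ with $C$ large and $\ep$ small.
\end{proof}

\begin{lemma}\label{lem:infinite}
If $\PP(\sup_n\tau_n<\infty)>0$, or if $\sum_kf(k)^{-2}=\infty$, then $K(\ep)=\infty$ for all small $\ep$.
\end{lemma}
\begin{proof}
Suppose first that $\PP(\sup_n\tau_n<\infty)>0$. In the system with constant input, there is positive probability that $v_2$ does not ring before $v_3$ is born. Given this event, $v_2$ and $v_3$ both have fresh clocks at time $\tau_3^\circ$. From then on, $v_2,v_3,\dots$ form a copy of the network with additional input from $v_1$. By monotonicity, $\PP(\sup_n\tau_n^\circ<T)>0$ for some finite $T$.

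Intersect this event with the independent event $\{S_{0,1}>T\}$. Then the root has the least possible degree $m$ in every $\GG_n$. Given such a graph, its rank is at most $K$ with probability at most $K/(n+1)$. This proves the claim in the first case.

Suppose next that $\tau_n\to\infty$ almost surely and $\sum_kf(k)^{-2}=\infty$. Fix $i\ge1$. The series $\sum_j(E_{0,j}-E_{i,j})/a_j$ has independent symmetric terms and diverges by the three series theorem. Its partial sums are therefore unbounded above almost surely, so $v_i$ overtakes the root at some time. Degrees move by unit steps, so there is a first time $T\ge\tau_i$ at which the two degrees are equal.

By the strong Markov property, exchanging the rings of $v_0$ and $v_i$ after $T$ preserves the law of the process. It also leaves the birth times unchanged. Hence the probabilities that $v_0$ and $v_i$ are among the top $K$ vertices of $\GG_n$ differ by at most $\PP(T>\tau_n)$, which tends to zero. Summing over $1\le i\le L$ gives $\limsup_n\PP(R_n\le K)\le K/L$, and $L$ is arbitrary.
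\end{proof}

\section{General attachment: Proof of Theorem \ref{thm:general}}\label{sec:general}

\subsection{The exponent and the order of the budget}

\begin{proof}[Proof of parts (i) and (iii)]
By Lemma~\ref{lem:infinite} we may assume $\sum_kf(k)^{-2}<\infty$.

\emph{Upper bounds.} Let $\lambda<\infty$ and let $V$ be a scale. Lemma~\ref{lem:rank} and \eqref{eq:conditional} give, for $t\ge1$,
\[
\PP\big(\sup_nR_n>1+V(t)\big)\le\E\min\big(1,Ce^{-\theta(t-G)}\big)\le C\psi(t),
\]
where the last step uses $\theta>f_*$. By \eqref{eq:psi} and \eqref{eq:scale}, for small $\ep$,
\begin{equation}\label{eq:upper}
K(\ep)\le\overline K(\ep)\le CV(t_\ep).
\end{equation}
The choice $V(t)=e^{\lambda t}$ gives the upper bound in (i).

\emph{Lower bound in (i).} If $\PP(\sup_n\tau_n<\infty)>0$, then $\lambda=\infty$ by Lemma~\ref{lem:conditional}, and Lemma~\ref{lem:infinite} gives the claim. Otherwise, fix $\ell>m$ and let $\lambda_\ell$ solve $\sum_{k=1}^\ell q_k(\lambda_\ell)=m$. Then $\lambda_\ell\uparrow\lambda$ by \eqref{eq:lambda}.

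The truncated clocks $\xi_i\wedge\ell$ are bounded and satisfy (M) with rate $\lambda_\ell$. By Lemma~\ref{lem:limit}, their population with input $m$, divided by $e^{\lambda_\ell x}$, has a limit with positive mean. This population is at most $N^\circ(x)$. Lemma~\ref{lem:lower} therefore gives $K(\ep)\ge c_\ell e^{\lambda_\ell t_\ep}$ for small $\ep$. Letting $\ell\to\infty$ completes (i).

\emph{Part (iii).} There is a scale $V\asymp U$. Under (L) take $V=U$, by Lemma~\ref{lem:scale}. Under (M) take $V(t)=e^{\lambda t}$. Since $m-\rho\ge1$, Lemma~\ref{lem:moments} gives
\[
\E N^\circ(x)\ge U(x)/m,\qquad\|N^\circ(x)\|_2\le CV(x).
\]
By the Paley--Zygmund inequality, Lemma~\ref{lem:lower} applies with $h=cV$. Hence $K(\ep)\ge cV(t_\ep)$, which matches \eqref{eq:upper}.
\end{proof}

\subsection{The leading constant}

\begin{proof}[Proof of part (ii)]
Lemma~\ref{lem:conditional} gives $R_n\to R$. Consequently, $K(\ep)=\min\{K:\PP(R>K)\le\ep\}$. Put $t=\lambda^{-1}\log K$. Conditioning on $G_0=t+y$ gives
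\begin{equation}\label{eq:integral}
\frac{\PP(R>K)}{\psi(t)}=\frac1{(r-1)!}\int_{-t}^\infty\Big(1+\frac yt\Big)^{r-1}f_*e^{-f_*y}\,\PP\big(Z_X^{t+y}(t+y+X_0')\ge K\big)\,dy.
\end{equation}

\emph{Step 1: domination.} We have $Z_X^g(g+X_0')\le Z_{-B}^g(g+B_0')$. By \eqref{eq:conditional} with $V(t)=e^{\lambda t}$, the probability in the integrand is at most $\min(1,Ce^{\theta y})$ for some $\theta>f_*$. For $t\ge1$ the integrand is therefore bounded by the integrable function $C(1+|y|)^{r-1}e^{-f_*y}\min(1,e^{\theta y})$.

\emph{Step 2: the limit of the integrand.} Let $\kappa=\E e^{-\lambda X}$, which is finite by \eqref{eq:expmom}. Condition on $\mathcal H$. For each fixed $g\in(0,\infty]$, Lemma~\ref{lem:count} gives $e^{-\lambda x}Z_X^g(x)\to\kappa W(I^g)$ in probability.

As $g\to\infty$, we have $\hat I^g\to\hat I^\infty$ by dominated convergence. Also $I^g=I^\infty$ on $[0,gD_{\min J})$. So \eqref{eq:Wcont} shows that $W(I^g)\to W(I^\infty)$ in probability.

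Fix $y$. By monotonicity, $Z_X^\infty\le Z_X^{t+y}\le Z_X^g$ once $t+y\ge g$. Letting first $K$ and then $g$ tend to infinity, we obtain
\[
K^{-1}Z_X^{t+y}(t+y+X_0')\to e^{\lambda y}Q\quad\text{in probability},\qquad\text{where }Q=\kappa e^{\lambda X_0'}W(I^\infty).
\]
Thus the probability in \eqref{eq:integral} tends to $\PP(e^{\lambda y}Q\ge1)$ for all but countably many $y$. By Step 1,
\begin{equation}\label{eq:tail}
\frac{\PP(R>K)}{\psi(t)}\to\frac1{(r-1)!}\int_{\mathbb R}f_*e^{-f_*y}\,\PP(e^{\lambda y}Q\ge1)\,dy=\frac{\E Q^\gamma}{(r-1)!}<\infty.
\end{equation}
Here $\psi(t)=(\gamma\log K)^{r-1}K^{-\gamma}$. By \eqref{eq:Wmean}, the limit is positive exactly when $u>0$, that is, exactly under (M).

\emph{Step 3: identification of the limit.} We have $\E Q^\gamma=\kappa^\gamma\,\E\big(e^{f_*X_0'}W(I^\infty)^\gamma\big)$. Tilt the law by $e^{f_*X_0'}$. The holding times $E_{0,j}/a_j$ with $j\notin J$ then become independent exponential variables with rates $a_j-f_*$. In $I^\infty$, the holding times with $j\in J$ are infinite, so they also have rate $a_j-f_*=0$. Under the tilted law, $W(I^\infty)$ is therefore distributed as $W_*$. Moreover,
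\[
\kappa=\lim_ke^{\lambda\phi_k}q_k(\lambda),\qquad\E e^{f_*X'}=\lim_ke^{-f_*\phi_k}\prod_{j<k,\ j\notin J}\frac{a_j}{a_j-f_*}.
\]
Since $\gamma\lambda=f_*$, the exponential factors cancel in $\kappa^\gamma\,\E e^{f_*X'}$. So the limit in \eqref{eq:tail} is the constant $A$ of \eqref{eq:A}.

Finally, for each $x>0$, \eqref{eq:tail} and \eqref{eq:psi} give $\ep^{-1}\PP(R>\lceil xe^{\lambda t_\ep}\rceil)\to Ax^{-\gamma}$. Comparing this limit with $1$ shows that $K(\ep)e^{-\lambda t_\ep}\to A^{1/\gamma}$, as claimed.
\end{proof}

\section{Linear attachment: Proof of Theorem \ref{thm:linear}}\label{sec:linear}

Here $a_j=a+j$, so $f_*=a$ and $J=\{0\}$. Also $\mu(t)=a(e^t-1)$, so that $\hat\mu(\theta)=a/(\theta-1)$ for $\theta>1$. Hence $\lambda=1+a/m$ and (M$^+$) holds. It remains to evaluate \eqref{eq:A}. By Stirling's formula,
\[
q_k(\lambda)\sim\frac{\Gamma(a+\lambda)}{\Gamma(a)}k^{-\lambda},\qquad\prod_{j=1}^{k-1}\frac{a+j}j\sim\frac{k^a}{\Gamma(a+1)}.
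\]

A root with rates $f-f_*$ never rings, so $W_*=W^\circ$. Consider the system with constant input after $mi+s$ rings, where $0\le s<m$. It has $i+1$ running clocks, and their total rate is the deterministic number $(m+a)i+a+s$. Consequently, for $\theta>0$,
\[
\E e^{-\theta\tau_n^\circ}=\prod_{i=0}^{n-2}\prod_{s=0}^{m-1}\frac{(m+a)i+a+s}{(m+a)i+a+s+\theta}\sim n^{-\theta/\lambda}\prod_{s=0}^{m-1}\frac{\Gamma\big(\frac{a+s+\theta}{m+a}\big)}{\Gamma\big(\frac{a+s}{m+a}\big)}.
\]
In particular, every positive moment of $ne^{-\lambda\tau_n^\circ}$ is bounded in $n$.

For $x>0$ and $t=\lambda^{-1}\log(n/x)$, the events $\{ne^{-\lambda\tau_n^\circ}\ge x\}$ and $\{e^{-\lambda t}N^\circ(t)\ge x\}$ coincide. So $ne^{-\lambda\tau_n^\circ}$ converges to $W^\circ$ in distribution, and its moments converge too. Thus $\E W_*^\gamma$ is the last product of Gamma functions at $\theta=a$. Substituting into Theorem~\ref{thm:general}(ii) gives the stated formula. \qed

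\section{Non-persistent regime: Proof of Theorem \ref{thm:nonpers}}\label{sec:nonpers}

By Lemma~\ref{lem:rate}, both $|\log W|$ and $|\log W^\circ|$ have exponential tails. Put $w=\lambda^{-1}\E\log W$, $T_n=\lambda^{-1}\log n$ and $\sigma=\sigma_{k_n}$. Since $a_j\to\infty$, we have $\sigma_k^2=o(\phi_k)$. It follows that
\[
\sigma\to\infty,\qquad\sigma^2=o(T_n),\qquad\phi_{k_n}=T_n-z\sigma+o(1).
\]
Fix $x\in\mathbb R$, and let $k$ be the least index with $\phi_k\ge\phi_{k_n}+x$. Then
\begin{equation}\label{eq:kx}
\phi_k=T_n-z\sigma+x+o(1),\qquad\sigma_k^2=\sigma^2+o(1),\qquad q_k(\lambda)\sim e^{-\lambda x}q_{k_n}(\lambda).
\end{equation}
Expanding $\log(1+\theta/a_j)$ gives, for fixed $\theta>0$ and uniformly in $|t-T_n|\le\sigma$,
\begin{equation}\label{eq:qsize}
e^{\theta t}q_k(\theta)=\exp\big((\theta^2/2+o(1))\sigma^2\big).
\end{equation}
In particular, the last assertion of the theorem will follow from the asymptotic formula.

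Call an event \emph{negligible} if its probability is $o(1/\sigma)$. All $o(1)$ terms below are deterministic.

\medskip\noindent\emph{Step 1: the number of vertices of degree at least $m+k$.}
Write $Z=Z_{S_k}$, so that $Z(t)$ counts the non-root vertices of degree at least $m+k$ at time $t$. Lemma~\ref{lem:count}, \eqref{eq:rate} and Minkowski's inequality give
\[
\|Z(t)-We^{\lambda t}q_k(\lambda)\|_2\le C\big(e^{\lambda t}q_k(\lambda)\big)^{1/2}+Ce^{(\lambda-\delta)t}q_k(\lambda-\delta).
\]
By \eqref{eq:qsize} and \eqref{eq:rate}, for large $n$ and $|t-T_n|\le\sigma$,
\[
\Big\|\frac{Z(t)}{e^{\lambda t}q_k(\lambda)}-W\Big\|_2+\|e^{-\lambda t}N(t)-W\|_2\le e^{-c\sigma^2}.
\]
Take a grid of $O(\sigma^2)$ points in this window, including its endpoints, with mesh at most $1/\sigma$. Outside a negligible event, $|\log W|\le\sqrt\sigma$ and both differences are at most $e^{-\sigma}$ in absolute value at every grid point. Since $N$ and $Z$ are non-decreasing, we then have throughout the window
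\[
N(t)=(1+o(1))We^{\lambda t},\qquad Z(t)=(1+o(1))We^{\lambda t}q_k(\lambda).
\]
It follows that $\tau_n$ lies in the window. As $N(\tau_n)=n$, outside a negligible event
\begin{equation}\label{eq:step1}
\tau_n=T_n-\lambda^{-1}\log W+o(1),\qquad Z(\tau_n)=(1+o(1))\,nq_k(\lambda).
\end{equation}

\medskip\noindent\emph{Step 2: the degree of the root.}
With $c_z=e^{-z^2/2}/\sqrt{2\pi}$, we claim that
\begin{equation}\label{eq:step2}
\PP(S_{0,k}>\tau_n)=\ep+\frac{c_z(x+w)}\sigma+o(1/\sigma).
\end{equation}
We first remove the dependence of $W$ on the late rings of the root. Let $\ell$ be the least index with $\phi_\ell\ge\sigma$. Then $\ell\to\infty$, $\ell<k$ for large $n$, and $\sigma_\ell^2=o(\sigma)$. Put $W_\ell=W(m+(\xi_0\wedge\ell))$, so that $W^\circ\le W_\ell\le W$. Apply \eqref{eq:Wcont} with $T=S_{0,\ell+1}$, and use $q_j(\lambda)\le e^{-c\phi_j}q_j(\lambda-\delta)$. This gives
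\[
\E(W-W_\ell)\le C\sum_{j>\ell}q_j(\lambda)\le Ce^{-c\sigma}.
\]
Hence, after enlarging the negligible event, we may replace $W$ by $W_\ell$ in \eqref{eq:step1}.

Now define
\[
\zeta=S_{0,\ell}-\phi_\ell+\lambda^{-1}\log W_\ell,\qquad\Sigma=\sum_{\ell\le j<k}\frac{E_{0,j}-1}{a_j}.
\]
These two variables are independent. Since $|\log W_\ell|\le|\log W^\circ|+|\log W|$, we have $\E\zeta\to w$ and $\E\zeta^2\le2\sigma_\ell^2+C=o(\sigma)$. The standard deviation of $\Sigma$ is $s=(\sigma_k^2-\sigma_\ell^2)^{1/2}=\sigma+o(1)$.

By \eqref{eq:kx} and \eqref{eq:step1}, the left side of \eqref{eq:step2} is bounded above and below, up to $o(1/\sigma)$, by probabilities of the form
\[
\PP\Big(\frac\Sigma s>z-\frac{x+\zeta+o(1)}s\Big).
\]
Condition on $\zeta$. By the Berry--Esseen theorem, replacing $\Sigma/s$ by a standard normal variable changes this probability by at most
\[
Cs^{-3}\sum_{\ell\le j<k}a_j^{-3}\le Cs^{-1}\max_{j\ge\ell}a_j^{-1}=o(1/\sigma).
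\]
The normal distribution function has a bounded second derivative. Expanding it at $z$ and averaging over $\zeta$ gives
\[
\ep+\frac{c_z(x+\E\zeta+o(1))}s+O\Big(\frac{1+\E\zeta^2}{s^2}\Big),
\]
which proves \eqref{eq:step2}.

\medskip\noindent\emph{Step 3: the budget.}
If $S_{0,k}>\tau_n$, the root has degree less than $m+k$ in $\GG_n$, so $R_n>Z(\tau_n)$. Otherwise $R_n\le1+Z(\tau_n)$. Note also that $nq_k(\lambda)\to\infty$ by \eqref{eq:qsize}.

If $x>-w$, then \eqref{eq:step1} and \eqref{eq:step2} show that $\PP(R_n>(1-o(1))nq_k(\lambda))>\ep$ for large $n$. If $x<-w$, they show that $\PP(R_n>(1+o(1))nq_k(\lambda))<\ep$ for large $n$. By \eqref{eq:kx},
\[
\liminf_n\frac{K_n(\ep)}{nq_{k_n}(\lambda)}\ge e^{-\lambda x}\quad(x>-w),\qquad
\limsup_n\frac{K_n(\ep)}{nq_{k_n}(\lambda)}\le e^{-\lambda x}\quad(x<-w).
\]
Letting $x\to-w$ from each side shows that the ratio converges to $e^{\lambda w}=e^{\E\log W}$. \qed

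\end{document}
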